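\documentclass[oneside,11pt]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}\newtheorem{teo}{Theorem}[section]
\theoremstyle{plain}\newtheorem{prop}[teo]{Proposition}
\theoremstyle{plain}\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}\newtheorem{defin}[teo]{Definition}
\theoremstyle{plain}\newtheorem*{question}{Question}

\title{Plichko spaces and complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, in ZFC, two complex Banach spaces of density $\omega_2$ that are isometric as real spaces, one of which is $1$-Plichko while the other has no projectional skeleton. This gives a negative answer, in the least possible density, to a question of Kalenda.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to show that the Plichko property of a complex Banach space $X$ is not determined by its underlying real space $X_\R$. It is easy to see that $X_\R$ is $1$-Plichko whenever $X$ is. The converse problem goes back to Kalenda's study \cite{KalendaComplex} of complex spaces with Valdivia dual ball and, to our knowledge, has remained open.
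\begin{question}
Let $X$ be a complex Banach space such that $X_\R$ is $1$-Plichko. Is $X$ a $1$-Plichko space?
\end{question}
Recall that a real or complex Banach space $X$ is {\em $r$-Plichko\/} if it has a linearly dense subset $G$ such that the space
\[\Sigma(G)=\big\{f\in X^*:\text{$f(g)\ne0$ for only countably many $g\in G$}\big\}\]
is $r$-norming, i.e., $\Vert x\Vert\le r\sup\big\{\vert f(x)\vert:f\in\Sigma(G),\ \Vert f\Vert\le1\big\}$ for all $x\in X$. The space is {\em Plichko\/} if it is $r$-Plichko for some $r$, which is an isomorphic property. Weakly compactly generated spaces, $L_1$ spaces and $C(K)$ spaces with $K$ a Valdivia compactum are $1$-Plichko, and the dual ball of a $1$-Plichko space is a Valdivia compactum (see the survey \cite{KalendaSurvey}). Every Plichko space has a {\em projectional skeleton\/} in the sense of Kubi\'s \cite{KubisSkeleton}, i.e., a compatible system of projections onto separable subspaces. The space $C[0,\omega_2]$ has a projectional skeleton without being Plichko (\cite{KalendaOrdinals,KubisSkeleton}).

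There are several constraints on a counterexample. If $X_\R$ has only one $1$-norming space of the form $\Sigma(G)$, then this space is invariant under multiplication by $i$ and the answer is affirmative. It is also affirmative in density at most $\omega_1$, by an argument of Kubi\'s \cite{KubisLines} that we recall in Proposition~\ref{prop:small}. Finally, a real projection onto a complex subspace can always be averaged into a complex one. A counterexample therefore has many complex projections of norm one with separable range, and the difficulty is to prevent them from being chosen compatibly.

We answer the Question in the negative in a strong form (Theorem~\ref{thm:main}): there is a complex Banach space $X$ of density $\omega_2$ that is real linearly isometric to a complex $1$-Plichko space but has no projectional skeleton. Thus no equivalent complex norm makes $X$ a Plichko space. We do not address the isomorphic version of the Question in density $\omega_1$.

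\smallskip

The closest earlier example known to us is Kalenda's real space with Valdivia dual ball that is not $1$-Plichko \cite{KalendaNew}. That space is isomorphic to $C[0,\omega_1]$, so it is Plichko. Bourgain \cite{Bourgain} showed that real isomorphic complex spaces need not be complex isomorphic, and Ferenczi \cite{Ferenczi} obtained a complex space that is totally incomparable with its conjugate. Those spaces are separable, and hence $1$-Plichko, but Ferenczi's space is the building block of our construction. We also use two classical devices: norm estimates for projections that accumulate along a tree of finite height, as in Ditor's work on averaging operators \cite{Ditor}, and norms defined by adequate families of sets, as in Talagrand's work \cite{Talagrand}.

\smallskip

The article is organized as follows. Section~\ref{sec:prelim} collects the facts about skeletons and about Ferenczi's space that we need. In Section~\ref{sec:trees} we build a $1$-Plichko space $Z$ from a sequence of trees. In Section~\ref{sec:counterexample} we conjugate the complex structure on one summand of $Z$ and prove that the resulting space has no projectional skeleton.

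\section{Skeletons and strictly singular operators}\label{sec:prelim}

Unless otherwise stated, Banach spaces are complex and operators are bounded and complex linear. We write $\overline Y$ for the conjugate of a Banach space $Y$, i.e., the same real normed space with scalar multiplication $(\lambda,y)\mapsto\bar\lambda y$.

\begin{defin}
A {\em projectional skeleton\/} on a Banach space $X$ is a family $(Q_\mu)_{\mu\in M}$ of bounded projections, indexed by an upward directed partially ordered set, such that:
\begin{itemize}
\item[(i)] each $Q_\mu X$ is separable and $X=\bigcup_{\mu\in M}Q_\mu X$;
\item[(ii)] $Q_\mu=Q_\mu Q_\nu=Q_\nu Q_\mu$ whenever $\mu\le\nu$;
\item[(iii)] every increasing sequence $(\mu_j)_{j\in\omega}$ in $M$ has a supremum $\mu$, and $Q_\mu X$ is the closure of $\bigcup_{j\in\omega}Q_{\mu_j}X$.
\end{itemize}
\end{defin}
We use the following known fact: an $r$-Plichko space, real or complex, has a projectional skeleton whose projections have norm at most $r$ (\cite{KubisSkeleton}; see \cite{KalendaSkeleton} for a treatment covering both scalar fields).

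Every countable subset of $M$ has an upper bound. Consequently, every separable subspace of $X$ is contained in some $Q_\mu X$, and:
\begin{equation}\label{eq:cofinal}
\text{if $\textstyle\bigcup_{j\in\omega}M_j$ is cofinal in $M$, then some $M_j$ is cofinal in $M$.}
\end{equation}

The next lemma is our way of recognizing $1$-Plichko spaces.
\begin{lem}\label{lem:criterion}
Let $G$ be a linearly dense subset of a Banach space $X$ and let $\mathcal P$ be a family of contractions on $X$, each of which vanishes on all but countably many elements of $G$. If the vectors fixed by some member of $\mathcal P$ form a dense subset of $X$, then $X$ is $1$-Plichko.
\end{lem}
\begin{proof}
We have $f\circ P\in\Sigma(G)$ for all $f\in X^*$ and $P\in\mathcal P$. Hence the continuous seminorm $x\mapsto\sup\{\vert f(x)\vert:f\in\Sigma(G),\ \Vert f\Vert\le1\}$ agrees with the norm on a dense set.
\end{proof}

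The following proposition shows that the density of our example cannot be lowered. The recursion in its proof is taken from \cite{KubisLines}.
\begin{prop}\label{prop:small}
If $X$ has density at most $\omega_1$ and $X_\R$ is $1$-Plichko, then $X$ is $1$-Plichko.
\end{prop}
\begin{proof}
From a skeleton of contractive projections on $X_\R$ we obtain, by recursion, a continuous increasing chain $(Y_\xi)_{\xi<\omega_1}$ of separable $1$-complemented subspaces of $X_\R$ with union $X$ and with $iY_\xi\subset Y_{\xi+1}$. Keeping only the terms with limit index, we may assume that every $Y_\xi$ is a complex subspace. If $P$ is a real contractive projection onto $Y_\xi$, then $L_\xi x=\frac12\big(Px-iP(ix)\big)$ defines a complex contractive projection onto $Y_\xi$.

Define a contraction $K_\xi:X\to Y_\xi$ on the spaces $Y_\eta$, $\eta\ge\xi$, by recursion: it is the identity on $Y_\xi$, it equals $(K_\xi\vert_{Y_\eta})\circ L_\eta$ on $Y_{\eta+1}$, and it is extended by continuity at limit ordinals. Then $K_\xi$ vanishes on $Y_{\eta+1}\cap\ker L_\eta$ for all $\eta\ge\xi$. Apply Lemma~\ref{lem:criterion} to the operators $K_\xi$ and to the union of countable dense subsets of $Y_0$ and of the spaces $Y_{\eta+1}\cap\ker L_\eta$.
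\end{proof}

Recall that an operator is {\em strictly singular\/} if it is not bounded below on any infinite-dimensional subspace; such operators form an operator ideal. By \cite{Ferenczi}, there is a separable infinite-dimensional complex Banach space $E$ that is hereditarily indecomposable and totally incomparable with $\overline E$. We fix this space for the rest of the article. Only the following properties are used:
\begin{itemize}
\item[(E1)] $E$ contains no isomorphic copy of $\ell_1$ or $\ell_2$;
\item[(E2)] every operator from $E$ to $\overline E$ is strictly singular;
\item[(E3)] for every operator $T:E\to E$, there is a scalar $\chi(T)$ such that $T-\chi(T)\,\mathrm{Id}$ is strictly singular.
\end{itemize}
Property (E3) holds in every complex hereditarily indecomposable space, by a theorem of Gowers and Maurey \cite{GM}. The scalar $\chi(T)$ is unique, so $\chi$ is linear and $\chi(\mathrm{Id})=1$. Moreover, $\vert\chi(T)\vert\le\Vert T\Vert$, since a strictly singular operator is not bounded below.

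\begin{lem}\label{lem:sums}
Let $(Y_i)_{i\in I}$ be Banach spaces, let $q\in\{1,2\}$ and let $T$ be an operator from $E$ to $\big(\bigoplus_{i\in I}Y_i\big)_{\ell_q}$. For $F\subset I$, denote by $T_F$ the composition of $T$ with the projection onto the coordinates in $F$.
\begin{itemize}
\item[(a)] If every $T_{\{i\}}$ is strictly singular, then so is $T$.
\item[(b)] If $q=1$ and $\varepsilon>0$, then $\Vert T-T_F\Vert\le\varepsilon$ for some finite $F\subset I$.
\end{itemize}
\end{lem}
\begin{proof}
For (a), suppose that $T$ is bounded below on an infinite-dimensional subspace. Since $T_F$ is strictly singular for finite $F$, we can choose unit vectors $v_m$ in this subspace such that $(Tv_m)_m$ is an arbitrarily small summable perturbation of a disjointly supported sequence. Then $(Tv_m)_m$, and hence $(v_m)_m$, is equivalent to the canonical basis of $\ell_q$, contradicting (E1).

If (b) fails, there are pairwise disjoint finite sets $F_m$, unit vectors $v_m$ and functionals $f_m$ of norm one with $\vert f_m(T_{F_m}v_m)\vert>\varepsilon$. Then $v\mapsto\big(f_m(T_{F_m}v)\big)_m$ is a noncompact operator from $E$ to $\ell_1$. This is impossible: by (E1) and the Rosenthal--Dor theorem \cite{Rosenthal,Dor}, every bounded sequence in $E$ has a weakly Cauchy subsequence, and weakly Cauchy sequences in $\ell_1$ converge in norm.
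\end{proof}

\section{Trees and Plichko spaces}\label{sec:trees}

We first define a space $U$ together with a bounded semigroup of operators. We then place a copy of $U$ at each node of a tree and renorm the resulting space.

For each $\alpha'<\omega_2$, fix an injection $\rho_{\alpha'}:\alpha'\to\omega_1$, and set $\rho(\alpha,\alpha')=\rho(\alpha',\alpha)=\rho_{\alpha'}(\alpha)$ for $\alpha<\alpha'$.
\begin{defin}
A set $H\subset\omega_2\times\omega_1$ is {\em linked\/} if $\rho(\alpha,\alpha')\le\max\{\beta,\beta'\}$ whenever $(\alpha,\beta),(\alpha',\beta')\in H$ and $\alpha\ne\alpha'$. A pair $(A,\delta)$ is {\em admissible\/} if $A$ is a finite subset of $\omega_2$, $\delta<\omega_1$ and $\rho(\alpha,\alpha')\le\delta$ for all distinct $\alpha,\alpha'\in A$.
\end{defin}
The sets $\{\alpha\}\times\omega_1$ are linked, and so is $A\times[\delta,\omega_1)$ if $(A,\delta)$ is admissible.

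Let $W$ be the completion of the space of finitely supported families $x=(x_{\alpha\beta})_{\alpha<\omega_2,\,\beta<\omega_1}$ of elements of $E$ under the norm
\[\Vert x\Vert_W=\sup\Big\{\sum_{(\alpha,\beta)\in H}\Vert x_{\alpha\beta}\Vert:\text{$H$ is linked}\Big\}.\]
Elements of $W$ are again identified with families in $E$. Restriction to any set of indices is a contraction on $W$. For each $\alpha$, the map $x\mapsto(x_{\alpha\beta})_{\beta<\omega_1}$ is a contraction from $W$ to $\ell_1(\omega_1;E)$. We write $v1_i$ for the family with value $v$ at the index $i$ and value zero elsewhere.

\begin{lem}\label{lem:Wsupport}
Given $f\in W^*$, there are at most $\omega_1$ pairs $(\alpha,\beta)$ for which the functional $v\mapsto f(v1_{(\alpha,\beta)})$ is nonzero.
\end{lem}
\begin{proof}
Otherwise, there are $\beta<\omega_1$, $\varepsilon>0$ and a set $\Lambda\subset\omega_2$ of cardinality $\omega_2$ such that, for each $\alpha\in\Lambda$, some unit vector $v_\alpha$ satisfies $\operatorname{Re}f(v_\alpha1_{(\alpha,\beta)})>\varepsilon$. Given $m\ge1$, take uncountable sets $\Lambda_1,\ldots,\Lambda_m\subset\Lambda$, each lying entirely below the next. For every $\alpha'$, only countably many $\alpha<\alpha'$ satisfy $\rho(\alpha,\alpha')\le\beta$. We can therefore choose $\alpha_m\in\Lambda_m$, \dots, $\alpha_1\in\Lambda_1$, in this order, with $\rho(\alpha_j,\alpha_l)>\beta$ for $j\ne l$. A linked set contains at most one of the pairs $(\alpha_j,\beta)$, so $\sum_jv_{\alpha_j}1_{(\alpha_j,\beta)}$ has norm one. Hence $\Vert f\Vert>m\varepsilon$ for every $m$, which is absurd.
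\end{proof}

Set $U=E\oplus W\oplus\ell_1(\omega_2;E)$, with the norm $\vert(a,x,y)\vert=\Vert a\Vert+\Vert x\Vert_W+\Vert y\Vert_1$. For a scalar $\theta$ of modulus one, let $R_\theta(a,x,y)=(a,x,\theta y)$. For an admissible pair $(A,\delta)$, let $P_{A,\delta}(a,x,y)=(a',x',y')$, where $x'$ agrees with $x$ on $A\times\delta$ and vanishes elsewhere, and
\[a'=a+\sum_{\alpha\in A}\sum_{\beta\ge\delta}x_{\alpha\beta}+\sum_{\alpha\notin A}y_\alpha,\qquad
y'_\alpha=\begin{cases}y_\alpha-\sum_{\beta\ge\delta}x_{\alpha\beta},&\alpha\in A,\\0,&\alpha\notin A.\end{cases}\]
These operators are diagonal with respect to the following vectors, where $v\in E$:
\begin{equation}\label{eq:generators}
(v,0,0),\qquad(v,0,-v1_\alpha),\qquad(-v,v1_{(\alpha,\beta)},v1_\alpha).
\end{equation}
Indeed, $P_{A,\delta}$ fixes the first vector. It fixes the second if $\alpha\in A$ and annihilates it otherwise. It fixes the third if $(\alpha,\beta)\in A\times\delta$ and annihilates it otherwise.

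\begin{lem}\label{lem:semigroup}
Every finite composition of operators $R_\theta$ and $P_{A,\delta}$ has norm at most $3$ on $U$.
\end{lem}
\begin{proof}
Let $S_1,\ldots,S_m$ be such operators, let $(a^0,x^0,y^0)\in U$ and set $(a^j,x^j,y^j)=S_j(a^{j-1},x^{j-1},y^{j-1})$. Each $x^j$ is a restriction of $x^{j-1}$. If $S_j=P_{A_j,\delta_j}$, let $H_j$ be the intersection of $A_j\times[\delta_j,\omega_1)$ with the support of $x^{j-1}$; otherwise, let $H_j=\emptyset$. In both cases,
\[\Vert a^j\Vert+\Vert y^j\Vert_1\le\Vert a^{j-1}\Vert+\Vert y^{j-1}\Vert_1+2\sum_{(\alpha,\beta)\in H_j}\Vert x^0_{\alpha\beta}\Vert.\]
If $H_j\ne\emptyset$ and $l>j$, then $H_l\subset A_j\times\delta_j$, so the sets $H_j$ are pairwise disjoint. Their union is linked: if $(\alpha,\beta)\in H_j$, $(\alpha',\beta')\in H_l$, $j\le l$ and $\alpha\ne\alpha'$, then $\alpha,\alpha'\in A_j$ and $\rho(\alpha,\alpha')\le\delta_j\le\beta$. Summing the inequalities above, we get
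\[\Vert a^m\Vert+\Vert y^m\Vert_1\le\Vert a^0\Vert+\Vert y^0\Vert_1+2\Vert x^0\Vert_W.\]
Since $\Vert x^m\Vert_W\le\Vert x^0\Vert_W$, the conclusion follows.
\end{proof}

Fix a sequence $(B_p)_{p\in\omega}$ of subsets of $\omega_1$ with the following property:
\begin{itemize}
\item[(B)] if $F\subset\omega_1$ is finite and $\beta\in\omega_1\setminus F$, then there are infinitely many $p$ with $\beta\in B_p$ and $B_p\cap F=\emptyset$.
\end{itemize}
For instance, take the inverse images of the basic clopen subsets of $2^\omega$ under an injection $\omega_1\to2^\omega$. For $(\alpha,p)\in\omega_2\times\omega$, define a contraction $\varphi_{(\alpha,p)}:U\to E$ by
\[\varphi_{(\alpha,p)}(a,x,y)=a+\sum_{\beta\in B_p}x_{\alpha\beta}.\]

For $n\ge1$, let $T_n=(\omega_2\times\omega)^{<n}$ be the tree of sequences of length less than $n$. An element $b$ of $(\omega_2\times\omega)^n$ is called a {\em branch\/} of $T_n$; its nodes are the restrictions $b\vert k$, $k<n$. Let $Z_n=\ell_2(T_n;U)$ and denote its norm also by $\vert\cdot\vert$. We let $R_\theta$ and $P_{A,\delta}$ act on $Z_n$ by
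\[(R_\theta z)(s)=R_\theta\big(z(s)\big),\qquad
(P_{A,\delta}z)(s)=\begin{cases}P_{A,\delta}\big(z(s)\big),&s\in(A\times\omega)^{<n},\\0,&\text{otherwise}.\end{cases}\]
Let $\mathcal S_n$ be the semigroup generated by these operators. It contains the identity $R_1$ and, by Lemma~\ref{lem:semigroup}, its members have norm at most $3$. For a branch $b$, define $\Phi_b:Z_n\to E$ by
\[\Phi_bz=\sum_{k<n}\varphi_{b(k)}\big(z(b\vert k)\big).\]
From now on, $Z_n$ carries the norm
\[\Vert z\Vert=\sup_{S\in\mathcal S_n}\max\Big\{\frac{\vert Sz\vert}{6n},\ \sup_b\Vert\Phi_bSz\Vert\Big\}.\]
We have $\vert z\vert/(6n)\le\Vert z\Vert\le3n\vert z\vert$. For the new norm, every $\Phi_b$ and every member of $\mathcal S_n$ is a contraction. In particular, every $R_\theta$ is an isometry.

The point of the renorming is that certain sums along a branch remain bounded independently of $n$.
\begin{lem}\label{lem:branch}
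Let $b=\big((\alpha_k,p_k)\big)_{k<n}$ be a branch of $T_n$ and let $\beta\in\bigcap_{k<n}B_{p_k}$. Define $J_{b,\beta}:E\to Z_n$ by
\[(J_{b,\beta}v)(b\vert k)=(v,-v1_{(\alpha_k,\beta)},0),\quad k<n,\]
with $J_{b,\beta}v$ vanishing at all other nodes. Then $\Vert J_{b,\beta}\Vert\le1$.
\end{lem}
\begin{proof}
Fix a unit vector $v\in E$. Let $\mathcal M$ be the set of all $z\in Z_n$ that vanish off the nodes of $b$ and satisfy the following two conditions:
\begin{itemize}
\item each nonzero value $z(b\vert k)$ has one of the forms
\[\text{(I) }(v,-v1_{(\alpha_k,\beta)},0),\qquad\text{(II) }(0,0,\theta v1_{\alpha_k}),\qquad\text{(III) }(\theta v,0,0),\]
for some scalar $\theta$ of modulus one;
\item if $z(b\vert k)$ has form (III), then $z(b\vert l)=0$ for all $l>k$.
\end{itemize}
Clearly, $J_{b,\beta}v\in\mathcal M$ and $\mathcal M$ is invariant under $R_\theta$. It is also invariant under $P_{A,\delta}$. Indeed, on $U$ this operator fixes vectors of form (III). If $\alpha_k\in A$, it takes forms (I) and (II) to form (I) or (II). If $\alpha_k\notin A$, it takes them to form (III), and in that case $b\vert l\notin(A\times\omega)^{<n}$ for all $l>k$.

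It thus suffices to prove that $\vert z\vert\le6n$ and $\Vert\Phi_{b'}z\Vert\le1$ for all $z\in\mathcal M$ and all branches $b'$. The first inequality is clear. Each term $\varphi_{b'(k)}\big(z(b'\vert k)\big)$ has norm at most one. If such a term is nonzero, then $b'\vert k=b\vert k$ and, since $\beta\in B_{p_k}$, either $z(b\vert k)$ has form (III), or it has form (I) and $b'(k)\ne b(k)$. In both cases all later terms vanish. Hence at most one term is nonzero.
\end{proof}

Let $Z=\big(\bigoplus_{n\ge1}Z_n\big)_{\ell_1}$, with $R_\theta$ and $P_{A,\delta}$ acting on all summands simultaneously. We regard $\Phi_b$ as a contraction on $Z$ that vanishes on the other summands, and $J_{b,\beta}$ as a contraction into $Z$. An element of $Z$ is a family in $E$ indexed by the set $\Gamma$ of {\em coordinates\/} $(n,s,i)$, where $n\ge1$, $s\in T_n$ and
\[i\in\{*\}\cup(\omega_2\times\omega_1)\cup\omega_2.\]
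The three parts of this disjoint union correspond to the three summands of $U$. For $g\in\Gamma$, let $\iota_g:E\to Z$ be the operator $v\mapsto v1_g$. The support $\supp z\subset\Gamma$ of any $z\in Z$ is countable, and $z$ is a limit of finitely supported vectors whose supports lie in $\supp z$.

\begin{prop}\label{prop:Z}
The space $Z$ is $1$-Plichko and has density $\omega_2$.
\end{prop}
\begin{proof}
The density is $\omega_2$ because $E$ is separable, $\Gamma$ has cardinality $\omega_2$ and supports are countable. Let $G$ consist of the vectors that are concentrated at one node of one tree $T_n$ and have there one of the values \eqref{eq:generators}, with $v$ in a fixed countable dense subset of $E$. Then $G$ is linearly dense. Each $P_{A,\delta}$ is a contraction that annihilates all but countably many elements of $G$, since $A\times\delta$ and $(A\times\omega)^{<\omega}$ are countable. Every finitely supported vector is fixed by $P_{A,\delta}$ if $A$, and then $\delta$, is chosen large enough. Now apply Lemma~\ref{lem:criterion}.
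\end{proof}

\section{The counterexample}\label{sec:counterexample}

This section is devoted to the proof of the following result.
\begin{teo}\label{thm:main}
There exist complex Banach spaces $X$ and $Z$ of density $\omega_2$ such that:
\begin{itemize}
\item[(a)] $X$ and $Z$ are linearly isometric as real spaces;
\item[(b)] $Z$ is $1$-Plichko, and hence so is $X_\R$;
\item[(c)] $X$ has no projectional skeleton, and hence is not Plichko.
\end{itemize}
\end{teo}

We take for $Z$ the space of Section~\ref{sec:trees}. Call a coordinate $(n,s,i)$ {\em twisted\/} if $i$ belongs to the third part $\omega_2$, and {\em straight\/} otherwise. The projection onto the twisted coordinates is $\pi=\frac12(\mathrm{Id}-R_{-1})$, so it is a contraction. Let $X$ be the real normed space $Z_\R$ endowed with the scalar multiplication
\[\lambda\cdot z=\lambda(z-\pi z)+\bar\lambda\,\pi z.\]
If $\vert\theta\vert=1$, then $\theta\cdot z=\theta R_{\bar\theta^2}z$ has the same norm as $z$. Thus $X$ is a complex Banach space and $X_\R=Z_\R$.

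The operators $P_{A,\delta}$ are only real linear on $X$. On the other hand, $\pi$, $\Phi_b$, $J_{b,\beta}$ and $\iota_g$, for straight $g$, remain complex linear. So does every operator on $Z$ that depends only on straight coordinates.

\begin{lem}\label{lem:X}
The space $X$ has the following properties:
\begin{itemize}
\item[(a)] for every operator $V:E\to X$, the operator $\pi V$ is strictly singular;
\item[(b)] for every $f\in X^*$, there are at most $\omega_1$ straight coordinates $g$ with $f\circ\iota_g\ne0$.
\end{itemize}
\end{lem}
\begin{proof}
The subspace $\pi X$ of $X$ is the $\ell_1$-sum over $n$ of spaces isomorphic to $\ell_2\big(T_n;\ell_1(\omega_2;\overline E)\big)$. Hence (a) follows from (E2) and three applications of Lemma~\ref{lem:sums}(a). For each $n$, the straight part of the $n$-th summand is isomorphic to $\ell_2(T_n;E\oplus W)$, and a functional on this space is nonzero at only countably many nodes. So (b) follows from Lemma~\ref{lem:Wsupport}.
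\end{proof}

\subsection{Consequences of a skeleton}
For the rest of the section, we assume by contradiction that $(Q_\mu)_{\mu\in M}$ is a projectional skeleton on $X$.

By \eqref{eq:cofinal}, there is $r>0$ such that $\{\mu\in M:\Vert Q_\mu\Vert\le r\}$ is cofinal. For finite $F\subset\Gamma$, let $X_F$ be the separable subspace of vectors supported in $F$. Choose $\mu(F)\in M$ with $X_F\subset Q_{\mu(F)}X$ and $\Vert Q_{\mu(F)}\Vert\le r$. Take a countable subset of the unit ball of $X^*$ that norms $X_F$ and compose its elements with $Q_{\mu(F)}$. This gives a countable set $N_F\subset X^*$ of functionals of norm at most $r$ such that
\begin{gather}
\Vert z\Vert=\sup_{f\in N_F}\vert f(z)\vert,\quad\text{for all $z\in X_F$,}\label{eq:norming}\\
f\circ Q_\mu=f,\quad\text{for all $f\in N_F$ and all $\mu\ge\mu(F)$.}\label{eq:fixed}
\end{gather}

For $\mu\in M$, let $\Gamma_\mu$ be the union of the supports of the elements of $Q_\mu X$. This set is countable, so we can choose $\beta_\mu<\omega_1$ such that no coordinate of the form $\big(n,s,(\alpha,\beta_\mu)\big)$ belongs to $\Gamma_\mu$.

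The {\em height\/} $h(g)$ of a coordinate $g=(n,s,i)$ is the largest of the following ordinals: zero, the first components of the entries of $s$, and $\alpha$ if $i=(\alpha,\beta)$ or $i=\alpha$.

\begin{defin}
An index $\mu\in M$ is {\em good\/} if $\mu(F)\le\mu$ for every finite $F\subset\Gamma_\mu$. An ordinal $\alpha$ with $0<\alpha<\omega_2$ is {\em closed\/} if, for every finite set $F$ of coordinates of height less than $\alpha$, we have $f\circ\iota_g=0$ for all $f\in N_F$ and all straight $g$ with $h(g)\ge\alpha$.
\end{defin}

\begin{lem}\label{lem:closing}
The good indices are cofinal in $M$ and the closed ordinals are unbounded in $\omega_2$.
\end{lem}
\begin{proof}
Given $\mu_0$, choose $\mu_{j+1}\ge\mu_j$ above $\mu(F)$ for all finite $F\subset\Gamma_{\mu_j}$. The supremum $\mu$ of this sequence satisfies $\Gamma_\mu=\bigcup_j\Gamma_{\mu_j}$ and is therefore good.

For $\gamma<\omega_2$, there are at most $\omega_1$ coordinates of height less than $\gamma$. By Lemma~\ref{lem:X}(b), there is $\gamma'$ with $\gamma<\gamma'<\omega_2$ such that $f\circ\iota_g=0$ whenever $g$ is straight, $h(g)\ge\gamma'$ and $f\in N_F$ for a finite set $F$ of such coordinates. Starting from any ordinal, iterate this operation $\omega$ times. The supremum is closed.
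\end{proof}

The next lemma provides one step in the construction of a branch along which the projections $Q_\mu$ have large norm.
\begin{lem}\label{lem:step}
Let $s\in T_n$, let $\alpha>h(n,s,*)$ be a closed ordinal and let $\mu$ be a good index. Set $V=Q_\mu\circ\iota_{(n,s,(\alpha,\beta_\mu))}$. Then there exists $p\in\omega$ such that $\beta_\mu\in B_p$ and
\[\vert\chi(\Phi_bV)\vert\le\tfrac12\]
for every branch $b$ of $T_n$ that extends $s^\frown(\alpha,p)$.
\end{lem}

We first deduce the theorem and then return to the proof of the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:Z} and the definition of $X$, only (c) remains to be proved. By Lemma~\ref{lem:closing} and \eqref{eq:cofinal}, there are $C>0$ and a cofinal set $M_0$ of good indices with $\Vert Q_\mu\Vert\le C$ for all $\mu\in M_0$. Fix $n>2C$.

We construct a branch $b=\big((\alpha_k,p_k)\big)_{k<n}$ of $T_n$ and cofinal sets $M_0\supset M_1\supset\cdots\supset M_n$. Suppose that $k<n$ and that $s_k=b\vert k$ and $M_k$ have been defined. Pick a closed ordinal $\alpha_k>h(n,s_k,*)$. For each $\mu\in M_k$, Lemma~\ref{lem:step} applied to $s_k$, $\alpha_k$ and $\mu$ gives some $p\in\omega$. By \eqref{eq:cofinal}, one value $p_k$ works for all $\mu$ in a cofinal set $M_{k+1}\subset M_k$.

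Let $F=\{(n,s_k,*):k<n\}$, choose $\mu\in M_n$ with $\mu\ge\mu(F)$ and set $\beta=\beta_\mu$. Then $\beta\in B_{p_k}$ for all $k<n$, so Lemma~\ref{lem:branch} gives
\[\vert\chi(\Phi_bQ_\mu J_{b,\beta})\vert\le\Vert\Phi_b\Vert\,\Vert Q_\mu\Vert\,\Vert J_{b,\beta}\Vert\le C.\]
On the other hand,
\[J_{b,\beta}=\sum_{k<n}\big(\iota_{(n,s_k,*)}-\iota_{(n,s_k,(\alpha_k,\beta))}\big).\]
Since $Q_\mu$ is the identity on $X_F$, we have $\Phi_bQ_\mu\iota_{(n,s_k,*)}=\mathrm{Id}$ for all $k<n$. By the choice of the $p_k$,
\[\vert\chi(\Phi_bQ_\mu J_{b,\beta})\vert\ge n-\sum_{k<n}\big\vert\chi\big(\Phi_bQ_\mu\iota_{(n,s_k,(\alpha_k,\beta))}\big)\big\vert\ge\frac n2>C.\]
This contradiction shows that $X$ has no projectional skeleton.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:step}}
We start with the coordinates of height less than $\alpha$. This is where the compatibility of the projections and the conjugate structure come into play.

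\begin{lem}\label{lem:low}
In the setting of Lemma~\ref{lem:step}, let $\Psi:X\to E$ be an operator such that $\Psi\circ\iota_g=0$ whenever $g$ is twisted or $h(g)\ge\alpha$. Then $\Psi V$ is strictly singular.
\end{lem}
\begin{proof}
Let $v\in E$ and set $z=Vv$. Given $\varepsilon>0$, choose a finitely supported $z'$ with $\supp z'\subset\supp z\subset\Gamma_\mu$ and $\Vert z-z'\Vert<\varepsilon$. Write
\[z'=z_0+z_1+\pi z',\]
where $z_0$ is supported on straight coordinates of height less than $\alpha$ and $z_1$ on straight coordinates of height at least $\alpha$. Let $F=\supp z_0$ and take $f\in N_F$.

Since $\alpha$ is closed, $f(z_1)=0$. The coordinate $g=\big(n,s,(\alpha,\beta_\mu)\big)$ is straight and has height $\alpha$, so also $f\circ\iota_g=0$. As $\mu$ is good, \eqref{eq:fixed} yields
\[f(z)=f(Q_\mu\iota_gv)=f(\iota_gv)=0.\]
Therefore
\[\vert f(z_0)\vert\le\vert f(z')\vert+\vert f(\pi z')\vert\le r\big(\Vert\pi z\Vert+2\varepsilon\big).\]
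By \eqref{eq:norming}, the same bound holds for $\Vert z_0\Vert$. We have $\Psi z'=\Psi z_0$, so letting $\varepsilon\to0$ gives
\[\Vert\Psi Vv\Vert\le r\Vert\Psi\Vert\,\Vert\pi Vv\Vert,\quad\text{for all $v\in E$.}\]
By Lemma~\ref{lem:X}(a), $\pi V$ is strictly singular, and hence so is $\Psi V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $k$ be the length of $s$. For $z\in X$ and $t\in T_n$, denote by $z(t)\in U$ the value at $t$ of the $n$-th component of $z$, and write $z(s)=\big(a(z),x(z),y(z)\big)$. If a branch $b$ extends $s^\frown(\alpha,p)$, then $\Phi_b=\Psi+\Theta_p+\Omega_b$, where
\begin{gather*}
\Psi z=\sum_{j<k}\varphi_{s(j)}\big(z(s\vert j)\big)+a(z),\qquad\Theta_pz=\sum_{\beta\in B_p}x(z)_{\alpha\beta},\\
\Omega_bz=\sum_{k<j<n}\varphi_{b(j)}\big(z(b\vert j)\big).
\end{gather*}
These operators depend only on straight coordinates, so they are complex linear on $X$. We estimate their contributions separately.

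The operator $\Psi$ depends only on coordinates of height less than $\alpha$. By Lemma~\ref{lem:low},
\begin{equation}\label{eq:first}
\chi(\Psi V)=0.
\end{equation}

Next, consider the operator $v\mapsto\big(x(Vv)_{\alpha\beta}\big)_{\beta<\omega_1}$ from $E$ to $\ell_1(\omega_1;E)$. By Lemma~\ref{lem:sums}(b), there is a finite $F\subset\omega_1$ such that
\[\sum_{\beta\notin F}\Vert x(Vv)_{\alpha\beta}\Vert\le\tfrac14\Vert v\Vert,\quad\text{for all $v\in E$.}\]
The coordinate $\beta_\mu$ of this operator is zero, by the choice of $\beta_\mu$, so we may assume that $\beta_\mu\notin F$. By property (B), there are infinitely many $p$ with
\begin{equation}\label{eq:second}
\beta_\mu\in B_p\quad\text{and}\quad\vert\chi(\Theta_pV)\vert\le\Vert\Theta_pV\Vert\le\tfrac14.
\end{equation}

Finally, we claim that, for all but finitely many $p$,
\begin{equation}\label{eq:third}
\vert\chi(\Omega_bV)\vert\le\tfrac14\quad\text{for every branch $b$ extending $s^\frown(\alpha,p)$.}
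\end{equation}
Suppose that \eqref{eq:third} fails for $m$ distinct values of $p$, as witnessed by branches $b_1,\ldots,b_m$. Choose scalars $\theta_l$ of modulus one with $\theta_l\chi(\Omega_{b_l}V)>\frac14$ and set $\Omega=\sum_{l=1}^m\theta_l\Omega_{b_l}$. The nodes $b_l\vert j$, with $1\le l\le m$ and $k<j<n$, are pairwise distinct, and there are at most $mn$ of them. By the Cauchy--Schwarz inequality,
\[\Vert\Omega z\Vert\le\sqrt{mn}\,\Big(\sum_{t\in T_n}\vert z(t)\vert^2\Big)^{1/2}\le6n\sqrt{mn}\,\Vert z\Vert.\]
Hence $\frac m4<\chi(\Omega V)\le6n\sqrt{mn}\,\Vert V\Vert$. This bounds $m$ and proves the claim.

Choose $p$ satisfying both \eqref{eq:second} and \eqref{eq:third}. Together with \eqref{eq:first}, these give $\vert\chi(\Phi_bV)\vert\le\frac12$ for every branch $b$ extending $s^\frown(\alpha,p)$.
\end{proof}

\end{document}
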